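# Diameter Computation on Random Geometric Graphs in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the exact diameter of a random geometric graph (RGG) with expected average degree $\Theta(n^\delta)$ can be computed in time linear in the number of edges, asymptotically almost surely, for every constant $\delta\in(0,1)$. On the square, our algorithm needs only the adjacency lists and takes $O(m)$ time. On the flat torus, it needs the vertex positions and takes $n^{1+o(1)}$ time. The previous bounds, due to Bläsius, Schaub, and Wilhelm, are $\tilde O(n^{\frac32(1+\delta)}+n^{2-\frac53\delta})$ and $\tilde O(n^{\frac32(1+\delta)}+n^{2-\frac13\delta})$, respectively. Both of our algorithms are deterministic and always return the correct value.

The result for the torus combines an exact distance oracle for almost diametric pairs with a proof that few pairs survive a simple pruning rule. For the latter, we describe the front of a breadth-first search as a directed percolation model with independent layers.

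## 1 Introduction

The *diameter* of a graph is the largest distance between two of its vertices. With $n$ vertices and $m$ edges, it can be found in $O(nm)$ time by running a breadth-first search (BFS) from each vertex. Heuristics such as iFUB [8] often need far fewer searches, and an underlying geometry is one reason for this.

Bläsius, Schaub, and Wilhelm [3] studied this effect on random geometric graphs. For expected average degree $\Theta(n^\delta)$, they compute the diameter asymptotically almost surely (a.a.s.) in time $\tilde O(n^{\frac32(1+\delta)}+n^{2-\frac53\delta})$ on the square and $\tilde O(n^{\frac32(1+\delta)}+n^{2-\frac13\delta})$ on the torus. These exponents are never below $33/19$ and $21/11$. Their algorithm needs a recursive partition, which they obtain from the vertex positions. For arbitrary unit disk graphs, Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng [5] achieve $n^{2-1/18+o(1)}$ with positions and $\tilde O(mn^{7/8})$ without. We are not aware of better bounds for RGGs.

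We reduce the running time to linear for every $\delta$. In the following, the ground space has area $n$ and the connection radius is $r$, so the expected average degree is $\Theta(r^2)$.

**Theorem 1.** *Let $G$ be a square RGG with $\ln^{60}n\le r=o(\sqrt n)$. Given only the adjacency lists of $G$, its diameter can a.a.s. be computed in $O(m)$ time. Given $r$ and the vertex positions instead, $O(n\log^2n)$ time suffices.*

The torus is harder, as every vertex is a plausible endpoint of a diametric path. In particular, iFUB takes $\Omega(nm)$ time there [3].

**Theorem 2.** *Let $G$ be a torus RGG with $\ln^{60}n\le r=o(\sqrt n)$. Given $r$ and the vertex positions, the diameter of $G$ can a.a.s. be computed in time*
$$n\cdot\exp\Big(O\Big(\sqrt{\log n\log\log n}+\frac{\log n\log\log n}{\log r}\Big)\Big).$$
*This is $n^{1+o(1)}$ if $r=(\log n)^{\omega(1)}$. In particular, it is $o(m)$ for degree $\Theta(n^\delta)$ with any constant $\delta\in(0,1)$.*

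As in [3], the probability refers only to the input and affects only the running time. The table compares the bounds for degree $\Theta(n^\delta)$. The general framework of [3] also covers graphs other than RGGs, about which we make no claim.

| Ground space, input | Previous bound [3, 5] | This paper |
|---|---|---|
| square, adjacency lists | $\tilde O(\min\{mn^{7/8},\,mn^{1-2\delta/3}\})$ | $O(m)$ |
| square, positions | at best $\tilde O(n^{33/19})$ | $O(n\log^2n)$ |
| torus, positions | at best $\tilde O(n^{21/11})$ | $n^{1+o(1)}$ |

Our algorithms rest on four observations.

1. Shortest paths can be chosen such that every hop points almost at the target. Thus moving an endpoint inwards does not increase the distance. **(straight paths)**
2. The BFS fronts of two sources change their order only once. This gives an exact distance oracle. **(single crossing)**
3. A BFS front meets fresh randomness in every step, so its fluctuations can be bounded from above and below. **(independent layers)**
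4. Antipodal points of the torus are joined by two closed diagonal loops, and they are far apart in the graph only if both loops are long. If long loops were common, two of them would meet and increase the diameter. **(rare long loops)**

Several ingredients build on earlier work. Refining and pruning pairs of blocks is the approach of [3], and certifying distances through a midpoint is the idea behind iFUB [8]. Low-degree vertices were used to locate corners in [9], and bit-parallel BFS appears in [1]. The scale $r^{-1/3}$ of the loss per hop is that of the stretch bounds in [10]. Our oracle follows the recursive Voronoi diagrams used for alignment graphs [7] and planar graphs [13]. Related crossing properties are used for unit disk graphs in [6] and for planar graphs in [16]. Proving straightness over dyadic scales is due to Newman [14], and the exponents $3/4$ and $1/8$ in Section 4.2 are those of Newman and Piza [15]. The variational formula (3) resembles Bakhtin's kicked Burgers model [2].

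**Outline.** Section 2 fixes notation. Section 3 describes the algorithms and contains the deterministic arguments. Section 4 bounds the running times on RGGs, and Section 5 lists what remains open.

## 2 Preliminaries

Let $L=\sqrt n$ and $\ell=\ln n$. An RGG $G=(V,E)$ consists of $n$ independent uniform points in the square $[0,L]^2$ or the torus $\mathbb R^2/(L\mathbb Z)^2$. Two points are adjacent if their distance is at most $r$. We assume throughout that $\ell^{60}\le r=o(L)$ and that $n$ is large, and we set
$$D=L/r,\qquad h=r^{-1/3},\qquad w=r^{1/3},\qquad U=\ell^3h.$$
Note that $hw=1$, $w^2=rh$, $h\le\ell^{-20}$, and $D\to\infty$. We use the word RAM for adjacency lists and the real RAM for positions.

**Distances in the plane.** We extend $V$ to a point set $P\subset\mathbb R^2$, periodically for the torus and by repeated reflection in the sides for the square. Only the disk of radius $100L$ around the origin is ever used. For arbitrary points $p,q$, a *path* is a sequence $p=v_0,\dots,v_t=q$ with inner points in $P$ and hops of length at most $r$. Let $d(p,q)$ be the minimum number of hops, and let $|pq|$ be the Euclidean distance.

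On the square, $d$ agrees with the graph distance $d_G$, because folding the plane does not lengthen hops. On the torus, $d_G(p,q)$ is the minimum of $d(p,q')$ over all copies $q'$ of $q$.

**Regularity.** For a unit vector $e$, the *frame* of $e$ has coordinates $(x,y)$ with the $x$-axis pointing along $e$. We divide the plane into *lanes* $iw\le y<(i+1)w$ and cut each lane into *tiles* of length $\ell^2h$. Let $\mu\in[\ell,2\ell)$ be such that $L/\mu$ is a power of two. We call $P$ *$e$-regular* if every tile, and every square of the standard grid of side $\mu$, contains between $1$ and $10\ell^2$ points.

In a regular set, every point of the plane is within distance $3\ell$ of $P$. Subdividing the segment $pq$ thus gives
$$|pq|/r\le d(p,q)\le\big\lceil |pq|/(r-6\ell)\big\rceil .\tag{1}$$
By routing from $p'$ to the second point of a path from $p$ to $q$, we also get
$$d(p',q)\le d(p,q)+O(1+|pp'|/r).\tag{2}$$

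**Probability.** We write $\mathrm{negl}$ for $n^{-\omega(1)}$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $\mathrm{negl}$. By Chernoff bounds, $P$ is w.o.p. $e$-regular for any polynomial number of fixed directions $e$. For the square, note that folding is at most four-to-one on a tile. The same holds if $P$ is a Poisson process in the plane.

In the *Poisson model*, $V$ is a Poisson process of intensity one. We use three standard ways to transfer results from it.

**Lemma 3.** *The probability of an event for $n$ uniform points exceeds its probability in the Poisson model by at most a factor of*

1. *$O(\sqrt n)$ in general,*
2. *$2$ if the event is preserved under adding points,*
3. *$O(1)$ if the event depends only on the points in a fixed region of area at most $n/2$.*

*Proof.* A Poisson variable with mean $n$ equals $n$ with probability $\Omega(n^{-1/2})$ and is at least $n$ with probability at least $1/2$. This gives the first two claims. For a region of area $a\le n/2$, the probabilities of containing $j$ points have ratio $\Pr[\mathrm{Poi}(n-a)=n-j]/\Pr[\mathrm{Poi}(n)=n]=O(1)$. Given $j$, the two models agree on the region. ∎

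## 3 Diameter Algorithms

We first describe the front of a BFS and deduce that shortest paths are straight (Section 3.1). We then construct the distance oracle (Section 3.2) and give the algorithms for the torus and the square (Sections 3.3 and 3.4).

### 3.1 Fronts and Straight Paths

Fix a direction $e$ and a point $p$, which we take as the origin. A hop with sideways displacement $\Delta$ advances by at most $r-\psi(\Delta)$, where $\psi(\Delta)=r-\sqrt{r^2-\Delta^2}$ for $|\Delta|\le r$ and $\psi(\Delta)=\infty$ otherwise. The function $\psi(\Delta)-\Delta^2/(2r)$ is convex and nonnegative. For $|\Delta|\le r/2$ we have $\psi(\Delta)\le\Delta^2/r$ and $|\psi'(\Delta)|\le2|\Delta|/r$.

We define the *front* $f_t$ and the *depth* $u_t$ by $f_1(y)=r-\psi(y)$ and
$$u_t(y)=\min\big(\{U\}\cup\{f_t(y)-x: (x,y)\in P,\ x\le f_t(y)\}\big),$$
$$f_{t+1}(y)=\max_{y'}\big(f_t(y')-u_t(y')+r-\psi(y-y')\big).$$
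Capping the depth at $U$ amounts to adding fictitious points at distance $U$ behind the front. Unrolling the recursion gives
$$tr-f_t(y)=\min_{y_0=0,\ y_t=y}\ \sum_{i=1}^t\psi(y_i-y_{i-1})+\sum_{i=1}^{t-1}u_i(y_i).\tag{3}$$
A point $(x,y)\in P$ with $x\le f_t(y)$ satisfies $x\le f_t(y)-u_t(y)$. Since also $f_{t+1}\ge f_t+r-U$, induction shows that for every point $(x,y)$,
$$d(p,(x,y))\le t\ \Longrightarrow\ x\le f_t(y).\tag{4}$$
The next lemma shows that minimizers are straight and avoid the fictitious points.

**Lemma 4.** *Let $t\le3D$ and $|y|\le tw$. Let $y_0,\dots,y_t$ attain the minimum in (3), and let $\Delta_i=y_i-y_{i-1}$.*

1. *We have $|\Delta_i|=O(\ell^{5/2}w)$ for all $i$. If $t\ge2$, then $|f_t(y)-f_{t-1}(y)-r|\le1$.*
2. *If $P$ is $e$-regular, then $u_i(y_i)<U$ for $0<i<t$. The points $v_i=(f_i(y_i)-u_i(y_i),y_i)$ lie in $P$, and $p,v_1,\dots,v_{t-1}$ is a path in which each hop increases $x$ by at least $r-1$.*

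*Proof.* For an interval $I$ of steps, let $\bar\Delta_I$ be the mean of the $\Delta_i$ with $i\in I$. Replacing these steps by their mean increases the depth terms by at most $|I|U$. It decreases the $\psi$-terms by at least $\sum_{i\in I}(\Delta_i-\bar\Delta_I)^2/(2r)$. Hence $\sum_{i\in I}(\Delta_i-\bar\Delta_I)^2\le2rU|I|$.

For a subinterval $J$ with $|J|\ge|I|/3$, this gives $|\bar\Delta_J-\bar\Delta_I|\le\sqrt{6rU}=O(\ell^{3/2}w)$. The mean of all steps is at most $w$ in absolute value, and $O(\ell)$ halvings lead to any single step. This bounds $\Delta_i$.

We already know that $f_t(y)\ge f_{t-1}(y)+r-U$. Conversely, $f_t(y)\le f_{t-1}(y_{t-1})+r$. Changing step $t-1$ to $\Delta_{t-1}+\Delta_t$ shows that $f_{t-1}(y)\ge f_{t-1}(y_{t-1})-O(\ell^5h)$. This proves the first part.

For the second part, suppose that $u_i(y_i)=U$. By changing step $i$, we find a $c=O(\ell^{5/2}h)$ with $f_i(y')\ge f_i(y_i)-c$ for all $y'$ in the lane of $y_i$. By regularity, this lane contains a point $v\in P$ with $0\le f_i(y_i)-c-x_v\le2\ell^2h$. Thus $x_v\le f_i(y_v)$, and
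$$f_{i+1}(y_{i+1})\ge x_v+r-\psi(y_{i+1}-y_v)\ge f_i(y_i)+r-\psi(\Delta_{i+1})-O(\ell^{5/2}h).$$
However, the left side equals $f_i(y_i)+r-\psi(\Delta_{i+1})-U$, a contradiction. So all $v_i$ lie in $P$. Hop $i$ increases $x$ by $r-\psi(\Delta_i)-u_i(y_i)$, which lies between $r-1$ and $\sqrt{r^2-\Delta_i^2}$. ∎

We call $(p,q)$ *aligned with $e$* if $P$ is $e$-regular, $|pq|\le2L$, and $q-p=(x,y)$ satisfies $x\ge10r$ and $|y|\le xw/r$. Let $R(p,q)$ be the set of points $z$ that have distance at least $r/4$ from both $p$ and $q$ and satisfy $\angle zpq,\angle zqp\le\pi/10$. Let $d^\circ(p,q)$ be the distance when inner points must lie in $R(p,q)$. We use $d^\circ$ later to obtain independence.

**Lemma 5.** *Let $(p,q)$ be aligned with $e$, with $p$ the origin and $q=(x,y)$. Then $d(p,q)=d^\circ(p,q)=\min\{t:x\le f_t(y)\}$. Moreover, some shortest path starts with a hop that has length at least $r-1$ and angle $o(1)$ with $e$.*

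*Proof.* Let $t$ be the minimum. By (4) and (1), we have $t\le d(p,q)\le3D$. As $f_t\le tr$, we have $t\ge x/r$ and hence $|y|\le tw$. Take the path from Lemma 4. Then
$$x_{v_{t-1}}+\sqrt{r^2-\Delta_t^2}=f_t(y)\ge x>f_{t-1}(y)\ge f_t(y)-r-1\ge x_{v_{t-1}}-2.$$
So $q$ is within distance $r$ of $v_{t-1}$. This gives a shortest path with the required first hop.

The points $v_1,\dots,v_{t-2}$ lie in $R(p,q)$, because each hop advances by at least $r-1$ and moves sideways by $o(r)$. So does $v_{t-1}$ if $x-x_{v_{t-1}}\ge r/3$. Otherwise, we replace $v_{t-1}$ by a point of $P$ within distance $3\ell$ of the midpoint of $v_{t-2}$ and $q$. ∎

Straight first hops allow us to move an endpoint inwards without any rounding loss.

**Lemma 6.** *Let $\angle pp'q\ge100^\circ$. Assume that for each $p''$ on the segment $pp'$, the pair $(p'',q)$ is aligned with some direction. Then $d(p',q)\le d(p,q)$.*

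*Proof.* Subdividing the segment preserves the assumptions, so let $|pp'|\le r/10$. We have $\angle p'pq\le80^\circ$. Hence the first hop $pv_1$ from Lemma 5 has angle at most $81^\circ$ with $pp'$. As $|pp'|\le2|pv_1|\cos81^\circ$, the law of cosines gives $|p'v_1|\le|pv_1|$. We can thus replace $p$ by $p'$ on the path. ∎

### 3.2 Distance Oracle

The goal of this section is the following lemma.

**Lemma 7.** *Let $P$ be $e$-regular, let $Q$ be a set of $O(n)$ further points, and let $2\le B\le r/2$ be an integer. Set $\Lambda=\ell^{O(1+\log_BD)}$. After $nB^2\Lambda$ preprocessing time, we can compute $d(p,q)$ in time $\Lambda$ for all $p,q\in P\cup Q$ that are aligned with $e$ and lie within distance $3L$ of the origin.*

We first select canonical paths. We then show that the best intermediate point on such a path can be found by binary search, and finally we apply this recursively.

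**Best walks.** Let $\kappa=\lceil\ell^3\rceil$. The *cap* of a point $v$ is $c_v(y)=x_v+r-\psi(y-y_v)$ if the lanes of $y$ and $v$ differ by at most $\kappa$, and $c_v(y)=-\infty$ otherwise. A finite cap varies by $O(\ell^3h)$ within a lane.

A *walk* from $p$ to $(t,y)$ is a sequence $p=v_0,\dots,v_{t-1}$ with $v_i\in P$ and $x_{v_i}\le c_{v_{i-1}}(y_{v_i})$ for $i\ge1$, whose *reach* $c_{v_{t-1}}(y)$ is finite. We refer to the indices as times. Let $g_p(t,y)$ be the maximum reach. By regularity, it is finite exactly on the lanes within $\kappa t$ of the lane of $p$.

With $p$ as the origin, the induction for (4) gives $g_p(t,y)\le f_t(y)$. For $|y|\le tw$, equality holds, as the path from Lemma 4 is a walk. So for an aligned pair, $d(p,q)$ is the first $t$ with $x_q\le g_p(t,y_q)$, and it suffices to evaluate $g_p$.

To compare two walks to $(t,y)$, consider the last time $i$ at which they differ. Let $y'$ be the ordinate of their common next point, or $y'=y$ if $i=t-1$. The *better* walk is the one with larger $c_{v_i}(y')$, where ties are broken by a fixed order on the points. This order is lexicographic, and a better walk has at least the same reach. Best walks have two properties.

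- **(W1)** A suffix of a best walk is best from its first point, and the prefix $v_0,\dots,v_{i-1}$ is best to $(i,y_{v_i})$. Otherwise, substituting a better piece would give a better walk.
- **(W2)** For $i\ge1$, the point $v_i$ is *near the front* at time $i$, meaning that $0\le g_p(i,y_{v_i})-x_{v_i}\le\ell^4h$. Otherwise, consider a point in the lane of $v_i$ that lies about $\ell^4h/2$ behind $g_p(i,y_{v_i})=c_{v_{i-1}}(y_{v_i})$. It could replace $v_i$ and has a strictly larger cap.

Consequently, each step of a best walk, including the final reach, advances by between $r-\frac12$ and $r$. Also, $g_p(t+1,y)\ge g_p(t,y)+r-1$. At any time, each lane has $O(\ell^4)$ points near the front.

We store walks as persistent strings. The deterministic structure of Mehlhorn, Sundar, and Uhrig [12] supports concatenation, splitting, and equality tests in time polylogarithmic in the string length and the number of operations. By binary search for the longest common suffix, we can thus compare two walks in time $\ell^{O(1)}$. A *query* $(p,t,y)$ returns the best walk from $p$ to $(t,y)$, if there is one. The ordinate $y$ always belongs to the set $Y$ of ordinates of $P\cup Q$.

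**Sites.** Fix $p\in P$ and a *slab* $\Sigma=\{x_\Sigma\le x<x_\Sigma+r\}$ with $x_\Sigma>x_p$. A *site* is a point $z\in\Sigma$ together with a time $\tau_z$ at which it is near the front of $p$. Let $\tau_\Sigma=\lceil(x_\Sigma+r-x_p)/(r-1)\rceil$. Every site has $\tau_z\le\tau_\Sigma$. For $t>\tau_\Sigma$, every best walk from $p$ to $(t,y)$ passes through some site $z$ at time $\tau_z$. From now on, walks from a site $z$ start at time $\tau_z$.

If $\tau_{z'}\ge\tau_z+3$, then the lanes of $z$ and $z'$ differ by more than $\kappa(\tau_{z'}-\tau_z)$. Otherwise, a walk through $z$ would give $g_p(\tau_{z'},y_{z'})\ge x_z+3(r-1)$, so $z'$ would not be near the front. Hence each lane contains $O(\ell^4)$ sites. We split the sites into $O(\ell^7)$ *classes* such that, within a class, any two lanes differ by more than $2\kappa$. Two sites of one class then satisfy
$$|\mathrm{lane}(z)-\mathrm{lane}(z')|>\kappa\,|\tau_z-\tau_{z'}|.\tag{5}$$

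Sort a class by lanes. The *support* of $z$ at time $t$ consists of the lanes within $\kappa(t-\tau_z)$ of $z$. By (5), both endpoints of the supports increase strictly along the class.

We say that $z$ *beats* $z'$ at $(t,y)$ if its support is closer to the lane of $y$. If both supports contain this lane, the site with the better best walk wins. This is well defined, since by (5) the two walks differ at time $\max(\tau_z,\tau_{z'})$. Any remaining tie goes to the lower site. For each $(t,y)$, this is a total order on the class.

**Lemma 8.** *The following holds within a class for all $t>\tau_\Sigma$.*

1. *If $z$ is lower than $z'$ and $z'$ beats $z$ at $(t,y)$, then $z'$ also beats $z$ at $(t,y')$ for all $y'>y$.*
2. *If $z$ beats all sites of some set at $(t+1,y)$, then it does so at $(t,y')$ for some $y'\in Y$.*

*Proof.* Let $t_0=\max(\tau_z,\tau_{z'})$. We start with an observation for times $t>t_0+1$.

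(∗) If $z$ beats $z'$ at $(t,y)$ with a best walk ending in $v$, then $z$ beats $z'$ at $(t-1,y_v)$.

Indeed, suppose that $z'$ wins at $(t-1,y_v)$. Its walk then has reach at least $x_v$, so it can be extended by $v$. By (W1), the extended walk is better than the best walk from $z$ to $(t,y)$, a contradiction.

If $y$ is in the support of $z$, the second claim follows from (∗). Otherwise, we first move $y$ to the nearest end lane of this support. No support of a site in the set contains that lane, since it would then have been strictly closer to $y$.

We prove the first claim for all $t>t_0$ by induction. If $y$ or $y'$ lies outside one of the supports, it follows from the order of the endpoints. Otherwise, suppose that $z'$ wins at $y$ with last point $v'$, and that $z$ wins at $y'>y$ with last point $v$. Then $c_{v'}(y)\ge c_v(y)$ and $c_v(y')\ge c_{v'}(y')$.

If $y_v<y_{v'}$, then all four values are finite. Strict convexity of $\psi$ then gives $c_v(y)+c_{v'}(y')>c_{v'}(y)+c_v(y')$, which is impossible. So $y_{v'}\le y_v$. For $t=t_0+1$, this contradicts (5). For larger $t$, (∗) shows that $z'$ wins at $(t-1,y_{v'})$ and $z$ wins at $(t-1,y_v)$, contradicting the induction hypothesis. ∎

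**Diagrams.** The *diagram* of $(p,\Sigma)$ stores each site $z$ together with the best walk from $p$ to $(\tau_z,y_z)$. We find the sites with $\ell^{O(1)}$ queries from $p$ per lane. For this, we use binary search for the times at which the front passes $\Sigma$, and then test the nearby points. All these queries have time at most $\tau_\Sigma$.

For each class, we then keep the sorted list of its sites while time increases. A site is removed as soon as there is no $y\in Y$ at which it beats both of its current neighbors, where missing neighbors are ignored. By the first part of Lemma 8, this condition can be tested for a given time by binary search over $Y$. By the second part, the first time at which it holds can be found by binary search as well, and a removed site never wins again. Each removal changes the neighbors of at most two sites. Using a priority queue, we thus obtain all removal times with $\ell^{O(1)}$ queries per site. These queries start at sites.

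Let $z_1,z_2,\dots$ be the sites remaining at time $t$, and let $y_i^*$ be the first ordinate in $Y$ at which $z_{i+1}$ beats $z_i$. Each $z_i$ beats both neighbors somewhere, so the $y_i^*$ are increasing. The winner at $(t,y)$ is therefore the first $z_i$ that beats its successor, and we can find it by binary search. A range-maximum tree over the removal times gives access to the remaining sites.

To answer $(p,t,y)$ for $t>\tau_\Sigma$, we find the winner of each class and concatenate its stored walk with its best walk to $(t,y)$, if one exists. We return the best of these walks. This is correct by (W1): the best walk passes through a site, and that site wins its class. The procedure makes $\ell^{O(1)}$ recursive queries, all starting at sites.

*Proof of Lemma 7.* We only support queries with $x_p\ge-20L$ and $x_p+|y_p|+2rt\le20L$. This includes the queries needed for the lemma and is inherited by recursive queries. We build diagrams only for these times.

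A slab has *level* $i$ if $x_\Sigma\in rB^i\mathbb Z$, where $1\le B^i\le20D$. The level of a point is the largest level of a slab containing it. For each $i$ and each $p\in P$ of level at least $i$, we store the diagrams of all level-$i$ slabs with $x_\Sigma>x_p$ and $\tau_\Sigma\le10B^{i+1}$. There are $O(n/B^i)$ such points. Each has $O(B)$ such diagrams, with $B^{i+1}\ell^{O(1)}$ sites each. In total, there are $nB^2\ell^{O(1)}$ sites.

Consider a query $(p,t,y)$. The case $t=1$ is trivial. If $t\le10$ or $p\notin P$, we try all $O(\ell^7)$ points near the front at time $1$ and recurse. Otherwise, let $i$ be the level of $p$, and let $10B^j<t\le10B^{j+1}$.

- If $i<j$, we use the next slab of level $i+1$. It has $\tau_\Sigma\le5B^{i+1}<t$, and its diagram is stored because it also has level $i$. Its sites have level at least $i+1$.
- If $i\ge j$, we use the last slab of level $j$ with $x_\Sigma>x_p$ and $\tau_\Sigma<t$. It exists because the first one has $\tau_\Sigma\le5B^j$. By maximality, $x_\Sigma-x_p\ge(t-1)(r-1)-rB^j-r$. So for each site, the remaining time is $t-\tau_z\le t/r+B^j+2\le8B^j$. The sites have level at least $j$.

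The first case increases the level without increasing $j$. The second case decreases $j$ and is never followed by the first. So the recursion has depth $O(1+\log_BD)$, and a query takes time $\Lambda$.

We build the diagrams by decreasing $x_p$ and, for fixed $p$, by increasing $x_\Sigma$. Then all queries made during the construction use only finished diagrams. ∎

### 3.3 Candidate Pairs on the Torus

Let $L'=L/\sqrt2$ be the diameter of the torus. Let $e_1,\dots,e_4$ be the diagonal unit vectors in cyclic order. The algorithm first checks in $O(n)$ time that $P$ is $e_j$-regular for all $j$, and otherwise runs a BFS from each vertex. We assume from now on that the check succeeds, and we build the oracle for each $e_j$.

For points $a,b$ on the torus, write $b=a+(L/2,L/2)+\xi$ with the *offset* $\xi\in[-L/2,L/2)^2$. We have $(L/2-s)^2\le L^2/4-sL/2$ for $0\le s\le L/2$. Hence
$$\text{the torus distance of $a$ and $b$ is at most } L'-|\xi|/3.\tag{6}$$
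By (1), the diameter of $G$ lies between $k_0=\lceil(L'-3\ell)/r\rceil$ and $D$. Moreover, two vertices with $d_G(a,b)>k_0$ have torus distance more than $L'-9\ell D$, and thus offset $|\xi|\le27\ell D$.

Let $\lambda_0\in[27\ell D,54\ell D)$ be such that $L/\lambda_0$ is a power of two. For offsets of size $O(\lambda_0)$, define the four copies $b_j=a+L'e_j+\xi$ of $b$. All other copies are more than $1.5L$ away from $a$. So by (1), $d_G(a,b)=\min_jd(a,b_j)$ for vertices $a,b$.

Since $\lambda_0=o(Dw)$, any points $p$ and $q$ within distance $O(\lambda_0)$ of $a$ and $b_j$ are aligned with $e_j$, and $(q,p)$ is aligned with $-e_j$. Let $\Gamma_j$ be the cone $|y|\le4x$ in the frame of $e_j$. Its half-angle is below $76^\circ$. Applying Lemma 6 at both ends gives, for all such points,
$$p'-p\in\Gamma_j\ \text{ and }\ q-q'\in\Gamma_j\quad\Longrightarrow\quad d(p',q')\le d(p,q).\tag{7}$$

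The algorithm maintains a lower bound $k$, initially $k_0$, and a set of *candidate pairs* of grid squares. Initially, these are the pairs of squares of side $\lambda_0$ whose centers have offset at most $3\lambda_0$. For each side length $\lambda=\lambda_0,\lambda_0/2,\dots,\mu$, it performs three steps.

1. For each candidate pair, pick one vertex from each square. Raise $k$ to their distance if it is larger.
2. Discard each candidate pair whose centers $a,b$ satisfy $d(a-2\lambda e_j,\,b_j+2\lambda e_j)\le k$ for some $j$.
3. If $\lambda>\mu$, replace each remaining pair by its 16 pairs of child squares. If $\lambda=\mu$, evaluate all $O(\ell^4)$ vertex pairs in it and update $k$.

The shifted centers form the set $Q$ of Lemma 7, and all center offsets stay below $5\lambda_0$. By (7), a discarded pair contains no vertices at distance more than $k$. So every pair of vertices at distance more than $k$ lies in a candidate pair, and the final value of $k$ is the diameter.

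It remains to understand which pairs survive Step 2. Call two points $p,q$ with offset $O(\lambda_0)$ *$(k,\lambda)$-deep* if
$$d(p+3\lambda e_j,\,q_j-3\lambda e_j)>k\quad\text{for all } j.$$
For a pair of squares with centers $a,b$, consider the conditions
$$\mathrm{Out}_j:\ d(a-2\lambda e_j,\,b_j+2\lambda e_j)>k,\qquad \mathrm{In}_j:\ d(a+13\lambda e_j,\,b_j-13\lambda e_j)>k.$$
We call the pair *$k$-critical* if all four $\mathrm{Out}_j$ hold and, in addition, $\mathrm{In}_1$ and $\mathrm{In}_3$ both fail or $\mathrm{In}_2$ and $\mathrm{In}_4$ both fail.

**Lemma 9.** *Let $k$ be the lower bound after Step 1 for side length $\lambda$. Then no two points are $(k,\lambda)$-deep, and every pair that survives Step 2 is $k$-critical.*

*Proof.* Suppose that $p,q$ are deep. By (7), any two vertices within distance $\sqrt2\lambda$ of $p$ and $q$, respectively, have distance more than $k$. So the squares containing $p$ and $q$ form a candidate pair, and Step 1 would have raised $k$ further.

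A surviving pair satisfies all $\mathrm{Out}_j$. Suppose that it also satisfies $\mathrm{In}_i$ and $\mathrm{In}_{i'}$ with $i$ odd and $i'$ even. Let $s=7\lambda(e_i+e_{i'})$, $p=a+s$, and $q=b-s$.

In direction $e_i$, the two points in the definition of deep arise from those in $\mathrm{In}_i$ by moving outwards by $3\lambda$ and sideways by $7\lambda$. In direction $-e_i$, they arise from those in the corresponding condition $\mathrm{Out}$ by moving outwards by $2\lambda$ and sideways by $7\lambda$. In both cases, (7) shows that their distance exceeds $k$. The same holds for $\pm e_{i'}$. So $p,q$ are deep, a contradiction. ∎

### 3.4 Landmarks on the Square

The algorithm for the square does not need the oracle.

1. Let $S$ consist of $\lceil\ell\rceil$ vertices of lowest degree. Check that $G[S]$ is a disjoint union of four cliques. Let $s_i$ be a vertex of minimum degree in the $i$-th clique.
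2. Compute the maximum eccentricity $k$ of a vertex in $S$, and check that it is finite.
3. Choose ten *landmarks*: the four $s_i$ and, for each two of them, a middle vertex of a shortest path between them. Run a BFS from each landmark.
4. Let $V_i=\{v\notin S:d_G(v,s_i)\le k/10\}$ for $1\le i\le4$, and let $V_0$ consist of all other vertices outside $S$. Check that for all $0\le i\le j\le4$, some landmark $z$ satisfies
$$\max_{v\in V_i}d_G(v,z)+\max_{v\in V_j}d_G(v,z)\le k.\tag{8}$$

If all checks succeed, we return $k$. Otherwise, we run a BFS from each vertex.

**Lemma 10.** *The algorithm returns the diameter. If all checks succeed, it takes $O(n+m)$ time.*

*Proof.* The value $k$ is a distance in $G$. It bounds all distances involving $S$ by definition, and all other distances by (8).

Only Step 2 is not obviously linear. For each clique, we run all its searches simultaneously [1]. Each vertex stores, in $O(1)$ words, the set of sources that have reached it. It scans its neighbors only in rounds in which this set changes. Its distances to the members of a clique differ by at most one, so this happens at most twice. ∎

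## 4 Analysis on Random Geometric Graphs

We start with an overview of the arguments.

**Square.** The set $S$ contains all vertices that are very close to a corner. By Lemma 6, any other vertex near a corner is at most as far from the center as the corresponding $s_i$.

**Torus.** Let $\sigma$ bound the fluctuation of a front. Shortest paths stay in strips of width about $\sqrt{\sigma L}$, so there are about $K=\sqrt{L/\sigma}$ disjoint strips along each diagonal. We show that a given loop is too long with probability only about $1/K$. A long loop can produce a ridge of about $\sigma$ critical pairs, but only if the other loop is almost too long as well. This leaves about $\sigma/K^2\le1$ such pairs per vertex. Passing from "too long" to "almost too long" requires a lower bound on the fluctuations.

### 4.1 The Square

*Proof of Theorem 1.* Let $\beta=\ell^{1/3}$. For a vertex $v$, let $s=s(v)$ be its $L_1$-distance to the nearest corner. The part of the radius-$r$ disk around $v$ that lies in the square has area between $\frac\pi4r^2+\frac\pi4r\min(s,r)$ and $\frac\pi4r^2+2rs$.

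By Bernstein's inequality, the degree of $v$ differs from this area by more than $r(\min(s,r)+\beta)/4$ with probability $\exp(-\Omega((\min(s,r)+\beta)^2))$. Integrating over the position of $v$ shows that the expected number of such vertices is $o(1)$. So a.a.s. all vertices satisfy
$$\tfrac12r\min(s,r)-r\beta\ \le\ \deg v-\tfrac\pi4r^2\ \le\ 3rs+r\beta.$$
Moreover, a.a.s. each corner has a vertex with $s\le\beta$, at most $\ell$ vertices have $s\le10\ell^{0.4}$, and at least $\lceil\ell\rceil$ vertices have $s\le\ell$. Comparing degrees gives three facts.

- All vertices with $s\le\ell^{0.4}$ lie in $S$.
- All vertices of $S$ have $s\le10\ell$, so the check in Step 1 succeeds.
- Each $s_i$ has $s(s_i)\le10\beta$.

W.o.p., $P$ is regular for $\lceil r\rceil$ equally spaced directions. Then every pair at Euclidean distance between $11r$ and $2L$ is aligned with one of them. By (1), $d_G(u,v)=(|uv|+o(L))/r$, and so $k=(\sqrt2+o(1))L/r$.

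It follows that the landmarks between opposite corners lie within $o(L)$ of the center. Each $V_i$ with $i\ge1$ lies within $0.142L$ of its corner. The set $V_0$ has distance at least $0.14L$ from all corners and thus lies within $0.62L$ of the center.

For $i=0$, a central landmark satisfies (8), as $0.62+0.71<\sqrt2$. For equal or adjacent corners, the landmark $s_i$ satisfies it, as $0.15+1.02<\sqrt2$.

For opposite corners, let $z$ be the landmark between $s_i$ and $s_j$, and let $v\in V_i$. As $s(v)>\ell^{0.4}$ and $s(s_i)=o(\ell^{0.4})$, the vector $v-s_i$ has angle at most $45^\circ+o(1)$ with the diagonal. The vector $z-v$ has angle at most $11^\circ$ with the diagonal. So $\angle s_ivz\ge100^\circ$, and Lemma 6 gives $d_G(v,z)\le d_G(s_i,z)$. The same holds for $V_j$. Thus the left side of (8) is at most $d_G(s_i,s_j)\le k$. All checks succeed, and Lemma 10 gives the first bound.

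If the positions are given, we let $S=\{v:s(v)\le\ell^{0.4}\}$ and let $s_i$ be the vertex closest to the $i$-th corner. The analysis is unchanged. A BFS tree of a unit disk graph can be computed from the positions in $O(n\log n)$ time [4], and we need $O(\ell)$ of them. ∎

### 4.2 Fluctuations of the Front

In this section, $P$ is a Poisson process of intensity one in the plane. We write $Z_t=f_t(0)$ and $M_t=\mathrm E[Z_t]$, and we set
$$\sigma=\ell U\sqrt D=\ell^4hD^{1/2},\qquad W=3\sqrt{\sigma L}=3\ell^2wD^{3/4},\qquad\gamma=\ell^{-4}hD^{1/8}.$$
By Lemma 4, we always have $|Z_{t+1}-Z_t-r|\le1$ for $t<2D$. By Lemma 5 and rotation invariance, for $10r\le|pq|\le2L$ and $t\le2D$,
$$\Pr[d^\circ(p,q)>t]=\Pr[Z_t<|pq|]\pm\mathrm{negl}.\tag{9}$$

The depth $u_i$ depends only on $f_i$ and on the points in the band $f_i(y)-U<x\le f_i(y)$. This band is determined by the points in the earlier bands. It is disjoint from them, because $f_{i+1}\ge f_i+r-U$. Conditional on the earlier bands, it therefore contains a fresh Poisson process.

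The map $(x,y)\mapsto(f_i(y)-x,y)$ preserves area. So the images $\Pi_i$ of the points in the bands are independent Poisson processes on $[0,U)\times[-ir,ir]$. We extend each $\Pi_i$ independently to $[0,\infty)\times\mathbb R$, which does not affect (3). Now (3) is a minimum over independent, identically distributed layers.

**Lemma 11.** *Let $t\le D$.*

1. *W.o.p., $|Z_t-M_t|\le\sigma$.*
2. *Let $p,q$ be fixed with $M_t-2\sigma\le|pq|\le2L$. W.o.p., every path from $p$ to $q$ with at most $t$ hops stays within distance $W$ of the segment $pq$.*

*Proof.* Changing one layer changes (3) by at most $U$. McDiarmid's inequality thus bounds the failure probability in the first claim by $2e^{-2\ell^2}$.

For the second claim, concatenating two minimizers with $y_i=0$ gives $M_i+M_{t-i}\le M_t+U$. By the Mecke formula and (4), the expected number of $v\in P$ with $d(p,v)\le i$ and $|pv|>M_i+\sigma$ is at most $\pi L^2\Pr[Z_i>M_i+\sigma]=\mathrm{negl}$. The same holds for $q$. So w.o.p. the $i$-th inner point $v$ of any such path satisfies
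$$|pv|+|vq|\le M_i+M_{t-i}+2\sigma\le|pq|+5\sigma.$$
This describes an ellipse with foci $p,q$ and semi-minor axis at most $W$. ∎

Next, we show that the distribution of $Z_t$ has no sharp edge at scale $\gamma$. The idea is that slightly spreading out the layers is hard to detect but delays the front.

**Lemma 12.** *Let $D/2\le t\le D$ and $0\le\gamma'=O(\gamma)$. Uniformly in $s$,*
$$\Pr[Z_t<s+\gamma']\le2\Pr[Z_t<s]+\mathrm{negl}.$$

*Proof.* Let $T=tr-Z_t$. We need to show that $\Pr[T>x]\le2\Pr[T>x+\gamma']+\mathrm{negl}$ for all $x$.

Let $T_{\rm all}$ be the infimum of the sum in (3), with $y_t=0$, when each pair $(u_i,y_i)$ has to be a point of $\Pi_i$, of any depth. Define $T_{\rm box}$ in the same way, using only points in $[0,U)\times[-W,W]$. Then $T\le T_{\rm all}\le T_{\rm box}$.

We claim that $T=T_{\rm box}$ w.o.p. By Lemma 4, a minimizer w.o.p. uses only actual points. It then gives a path with $t$ hops to $(s',0)$, where $s'$ is $Z_t$ rounded down to a multiple of $\min(\sigma,1)$. There are polynomially many possible values of $s'$, so Lemma 11 shows that this path w.o.p. stays in $|y|\le W$.

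We first consider small $x$. For any $b>0$, the Mecke formula and $\psi(\Delta)\ge\Delta^2/(2r)$ give
$$\Pr[T_{\rm all}<x']\le e^{bx'}\Big(\tfrac1b\sqrt{2\pi r/b}\Big)^{t-1}.$$
For $b=4/h$ and $x'=th/10$, this is at most $e^{0.4t}\,0.32^{t-1}=o(1)$. If $x<th/20$, we thus have $\Pr[T>x+\gamma']\ge1/2$, and the claim is trivial.

Now let $x\ge th/20$. The $t-1$ boxes have total area $\nu=2(t-1)UW=\Theta(\ell^5D^{7/4})$. Let $\eta=1/(10\ell\sqrt\nu)$. Then $\eta x=\Omega(\ell^{-7/2}hD^{1/8})$, so $\eta x\ge\gamma'$.

Let $\Pi'$ arise by scaling both coordinates of all layers by $1+\eta$. It has intensity $\chi=(1+\eta)^{-2}$. By convexity, $\psi((1+\eta)\Delta)\ge(1+\eta)\psi(\Delta)$. Hence
$$T_{\rm box}(\Pi')\ge T_{\rm all}(\Pi')\ge(1+\eta)T_{\rm all}(\Pi)\ge(1+\eta)T(\Pi).$$
So $\Pr[T>x]\le\Pr[T_{\rm box}(\Pi')>x+\gamma']$.

Consider a configuration with $N$ points in the boxes. The density of $\Pi'$ with respect to $\Pi$ at this configuration is $\chi^Ne^{(1-\chi)\nu}\le e^{(1-\chi)(\nu-N)}$. Under $\Pi'$, w.o.p. $\nu-N\le2\ell\sqrt\nu$. In that case, the density is at most $e^{4\eta\ell\sqrt\nu}<2$. Therefore,
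$$\Pr[T>x]\le2\Pr[T_{\rm box}(\Pi)>x+\gamma']+\mathrm{negl},$$
and the lemma follows because $T_{\rm box}=T$ w.o.p. ∎

### 4.3 Long Loops Are Rare

We return to the torus and fix a side length $\lambda$. For points $a,b$ with offset $O(\lambda_0)$, let $R_j(a,b)$ be the open rhombus with diagonal $ab_j$ and half-angle $\pi/7$ at $a$ and $b_j$. The four axis-parallel rectangles spanned by $a$ and the $b_j$ tile the torus, and each contains one rhombus. So the rhombi are disjoint on the torus. Their total area is $(\tan(\pi/7)+o(1))n\le n/2$.

Let $K=\lfloor L/(100W)\rfloor=\Theta(\sqrt{L/\sigma})$, and note that $K=\omega(\ell^3)$. We measure how likely a loop is to be too long by
$$\rho(k)=\sup_{\zeta\in\mathbb R}\ \Pr[Z_k<L'+\zeta-6\lambda]\cdot\Pr[Z_k<L'-\zeta-6\lambda].$$

**Lemma 13.** *If $k_0\le k\le D$ and $\rho(k)>\ell^3/K$, then with probability $1-O(\ell^{-3})$ there are two $(k,\lambda)$-deep points.*

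*Proof.* Fix a $\zeta$ for which the product exceeds $\ell^3/K$. Both factors exceed $1/n$, so Lemma 11 gives $L'-|\zeta|-6\lambda\ge M_k-\sigma$. If $|\zeta|>2\sigma$, then the product for $\zeta=0$ is $1-\mathrm{negl}$. We may thus assume that $|\zeta|\le2\sigma$.

We first work in the Poisson model. The coordinates $\langle z,e_2\rangle$ and $\langle z,e_1\rangle$ are well defined on the torus modulo $L'$. Dividing each into $K$ equal intervals splits the torus into $K$ *rows* and $K$ *columns*, of width at least $70W$. The $K^2$ intersections of a row and a column are called *cells*. They contain independent point sets.

For row $i$ and column $j$, choose $p$ on the center lines of both, and let $q$ have offset $\zeta(e_1+e_2)$. For each of the four directions, consider the pair $(p',q')$ from the definition of deep. The set $R(p',q')$ lies in the corresponding rhombus.

Let $E_{ij}$ be the event that, for both directions $e_1$ and $e_3$, no path from $p'$ to $q'$ with at most $k$ hops has all its inner points in $R(p',q')$ and in row $i$. Define $F_{ij}$ in the same way with $e_2$, $e_4$, and column $j$.

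By symmetry, all these events have the same probability $\alpha$. As the rhombi are disjoint, $E_{ij}$ and $F_{ij}$ are independent, and (9) gives $\alpha\ge\ell^3/K-\mathrm{negl}$. By Lemma 11, the restriction to the row or column w.o.p. excludes no path. So w.o.p., whenever $E_{ij}$ and $F_{ij}$ both hold, Lemma 5 shows that $p,q$ are deep.

Let $N_{ij}$ be the indicator of $E_{ij}\cap F_{ij}$, and let $N=\sum N_{ij}$. Then $\mathrm E[N]=K^2\alpha^2$. Let $N_{i*}$ and $N_{*j}$ be the sums over one row and over one column.

For fixed $i$, the events $F_{ij}$ depend on different columns and are independent. So w.o.p. at most $2K\alpha$ of them occur, which implies $\mathrm E[N_{i*}^2]\le2K\alpha\,\mathrm E[N_{i*}]+\mathrm{negl}$. The same holds for $N_{*j}$.

To bound the variance of $N$, we use the Hoeffding decomposition. It writes any square-integrable function $\phi$ of the cells as an orthogonal sum $\sum_I\phi^I$ over sets $I$ of cells. The components are linear in $\phi$, and $\phi^\emptyset=\mathrm E[\phi]$. Moreover, $\phi^I=0$ if $I$ contains a cell on which $\phi$ does not depend.

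If $I$ contains the cell $(i,j)$, then only the indicators in row $i$ or column $j$ contribute to $N^I$. That is, $N^I=N_{i*}^I+N_{*j}^I-N_{ij}^I$. Squaring and summing over all $I\ne\emptyset$ yields
$$\mathrm{Var}[N]\le3\Big(\sum_i\mathrm E[N_{i*}^2]+\sum_j\mathrm E[N_{*j}^2]+\sum_{i,j}\mathrm E[N_{ij}^2]\Big)=O(K\alpha)\,\mathrm E[N].$$
By Chebyshev's inequality, $\Pr[N=0]=O(1/(K\alpha))=O(\ell^{-3})$. The event $N=0$ is preserved under adding points. Lemma 3 thus transfers this bound, and the negligible exceptions, to $n$ uniform points. ∎

Let $k^*$ be the smallest $k\ge k_0$ with $\rho(k)\le\ell^3/K$. We have $k^*\le D$, because $Z_{\lfloor D\rfloor}>L'$ always holds. Let $(Z'_t)$ be an independent copy of $(Z_t)$, and let
$$X_k=2L'-Z_k-Z'_k$$
be the amount by which two opposite fronts fail to meet. It decreases by at least $2(r-1)$ when $k$ increases by one.

**Lemma 14.** *We have $M_{k^*}\ge L'-6\lambda-\sigma$ and $\Pr[X_{k^*}>12\lambda]\le\theta$ for some $\theta=O(\ell^4/K)$.*

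*Proof.* If the first claim were false, $\zeta=0$ would give $\rho(k^*)\ge1-\mathrm{negl}$.

For the second claim, let $\rho=\ell^3/K$, $J=L'-6\lambda-Z_{k^*}$, and $J'=L'-6\lambda-Z'_{k^*}$. Let $H(y)=\Pr[J'\ge y]$. Taking a one-sided limit in the definition of $\rho(k^*)$ gives $\Pr[J>-y]\,H(y)\le\rho$ for all $y$. As $\Pr[H(J')\le u]\le u$ for all $u\in[0,1]$, we obtain
$$\Pr[J+J'>0]\le\mathrm E\big[\min(1,\rho/H(J'))\big]\le\int_0^1\min(1,\rho/u)\,du=\rho\,(1+\ln(1/\rho)).\qquad∎$$

### 4.4 Number of Candidate Pairs

The lower bound $k$ of the algorithm is random, so we count the critical pairs for all $k\ge k^*$ at once. We count only pairs of squares of side $\lambda$ with center offset at most $5\lambda_0$, and only if the regularity check succeeds.

**Lemma 15.** *The expected number of $k$-critical pairs, summed over $k^*\le k\le D$, is $O(n)$.*

*Proof.* Fix $k$ and a pair with centers $a,b$ and offset $\xi$. Below, $C$ denotes a sufficiently large constant.

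**Independence.** We replace $\mathrm{Out}_j$ and $\mathrm{In}_j$ by events $\mathrm{Out}^\circ_j$ and $\mathrm{In}^\circ_j$ that depend only on the points in $R_j(a,b)$.

If $\lambda\le r/100$, we replace $d$ by $d^\circ$. The two regions involved lie in $R_j(a,b)$. Indeed, their tips move outwards by at most $0.02r$, they keep distance $r/4$ from these tips, and $\pi/10+\arcsin(0.08)<\pi/7$.

If $\lambda>r/100$, we let $\mathrm{Out}^\circ_j$ be the event $d^\circ(a,b_j)>k-k'$ and $\mathrm{In}^\circ_j$ the event $d^\circ(a,b_j)>k+k'$. By (2), we can choose $k'=O(\lambda/r)$ such that $\mathrm{Out}_j$ implies $\mathrm{Out}^\circ_j$ and $\mathrm{In}^\circ_j$ implies $\mathrm{In}_j$.

In both cases, Lemma 5 shows that a critical pair also satisfies the definition of critical with the new events. These events depend on a region of area at most $n/2$. By Lemma 3, we may thus work in the Poisson model at the cost of a constant factor. There, the four directions are independent.

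Up to negligible probability, $\mathrm{In}^\circ_j$ implies $\mathrm{Out}^\circ_j$, which in the first case follows from (7). Hence (9) and $|Z_{t+1}-Z_t-r|\le1$ give
$$\Pr[\mathrm{Out}^\circ_j]\le\Pr[Z_k<|ab_j|+O(\lambda)]+\mathrm{negl},$$
$$\Pr[\mathrm{Out}^\circ_j\setminus\mathrm{In}^\circ_j]\le\Pr\big[\,|Z_k-|ab_j||\le O(\lambda)\big]+\mathrm{negl}.$$

**Offsets.** By Lemmas 11 and 14, the first probability is negligible unless $|ab_j|\ge L'-2\sigma-O(\lambda)$. By (6), this can hold for all $j$ only if $|\xi|=O(\sigma+\lambda)$. For such offsets, $|\xi|^2/L=O(\lambda)$, since $\sigma^2/L=\ell^8r^{-5/3}\le1$. Therefore,
$$|ab_j|=L'+\langle\xi,e_j\rangle+O(\lambda).$$
Both $\langle\xi,e_1\rangle$ and $\langle\xi,e_2\rangle$ lie in the set $\Xi$ of multiples of $\lambda/\sqrt2$ of absolute value $O(\sigma+\lambda)$.

There are $n/\lambda^2$ choices for $a$. Up to negligible terms, the expected number of $k$-critical pairs is thus $O(n\lambda^{-2}S_1(k)S_2(k))$, where
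$$S_1(k)=\sum_{\zeta\in\Xi}\Pr\big[\,|Z_k-L'-\zeta|\le C\lambda,\ |Z'_k-L'+\zeta|\le C\lambda\big],$$
$$S_2(k)=\sum_{\zeta\in\Xi}\Pr\big[Z_k<L'+\zeta+C\lambda,\ Z'_k<L'-\zeta+C\lambda\big].$$

**Summation.** For given $Z_k$ and $Z'_k$, the values $\zeta$ counted in $S_2(k)$ lie in an interval of length $X_k+2C\lambda$. There are $O(1)$ of them if $X_k\le12\lambda$, and there are never more than $|\Xi|=O(1+\sigma/\lambda)$. As $X_k\le X_{k^*}$, Lemma 14 gives $S_2(k)=O(1+\theta\sigma/\lambda)$.

In $S_1(k)$, only $O(1)$ values $\zeta$ are counted, and none unless $|X_k|\le2C\lambda$. The latter holds for $O(1+\lambda/r)$ values of $k\ge k^*$, and for none unless $X_{k^*}\ge-2C\lambda$. With $\theta'=\Pr[X_{k^*}\ge-2C\lambda]$, we get $\sum_kS_1(k)=O((1+\lambda/r)\theta')$.

Since $\lambda\ge1$, we have $\lambda^{-2}(1+\lambda/r)\le2/\lambda$. So the total is
$$O\Big(n+n\,\frac{\theta'\theta\sigma}{\lambda^2}\Big).$$
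Recall that $\theta=O(\ell^4\sqrt{\sigma/L})$. If $\lambda>\gamma$, then
$$\theta'\theta\sigma/\lambda^2\le\theta\sigma/\gamma^2=O(\ell^{18}r^{-1/3})=O(1).$$
If $\lambda\le\gamma$, we apply Lemma 12 to $Z_{k^*}$, conditional on $Z'_{k^*}$. This gives $\theta'\le2\Pr[X_{k^*}>12\lambda]+\mathrm{negl}\le2\theta+\mathrm{negl}$. The claim follows, as
$$\theta^2\sigma=O(\ell^8\sigma^2/L)=O(\ell^{16}r^{-5/3})=O(1).\qquad∎$$

### 4.5 Putting Everything Together

*Proof of Theorem 2.* We showed correctness in Section 3.3, and the regularity check succeeds w.o.p.

Fix a side length $\lambda$, and let $k$ be the lower bound after Step 1. If $k^*=k_0$, then $k\ge k^*$. Otherwise, Lemma 13 provides $(k^*-1,\lambda)$-deep points with probability $1-O(\ell^{-3})$. These points are also deep for all smaller values, so Lemma 9 again gives $k\ge k^*$.

By Lemma 9, all pairs surviving Step 2 are $k$-critical. By Lemma 15 and Markov's inequality, there are at most $n\ell^2$ of them with probability $1-O(\ell^{-2})$. A union bound over the $O(\ell)$ side lengths shows that the algorithm a.a.s. makes only $n\ell^{O(1)}$ oracle calls.

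By Lemma 7, the running time is $nB^2\ell^{O(1+\log_BD)}$. Choosing $B=\lfloor\min(r/2,e^{\sqrt{\ell\ln\ell}})\rfloor$ gives the stated bound. For degree $\Theta(n^\delta)$, a.a.s. $m=\Theta(n^{1+\delta})$, so the running time is $o(m)$. ∎

## 5 Conclusion

For every polynomial average degree, the diameter of square and torus RGGs can a.a.s. be computed in time linear in the size of the graph. Given the positions, the time is almost linear in the number of vertices. Two restrictions remain.

First, our algorithm for the torus needs the positions. The pruning tolerates small errors in them, but the oracle compares caps exactly. We do not know how to obtain linear time on the torus from the adjacency lists alone.

Second, we need large polylogarithmic degree on the square, and superpolylogarithmic degree for the bound $n^{1+o(1)}$ on the torus. We did not optimize the exponent $60$. For constant degree, however, shortest paths are no longer straight hop by hop, so Lemma 4 fails. The first-order behavior of distances in the giant component is known in this regime [11], and it would be interesting to see whether its exact diameter can also be found in almost linear time.
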